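# The Schwede–Shipley classification theorem by double duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwede and Shipley proved that a simplicial, cofibrantly generated, proper, stable model category with a set of compact generators is connected by a chain of simplicial Quillen equivalences to the modules over the spectral endomorphism category of the generators. The main work in their proof is the construction of a stable model structure on symmetric spectrum objects. We give a short proof that omits this construction and uses no localization in its place. We build the equivalence directly, by dualizing the free modules twice. The proof gives a single Quillen equivalence, for the same endomorphism category, and does not use properness.

## 1. Introduction

### The theorem

Let $\mathcal C$ be a simplicial, cofibrantly generated, stable model category. An object $P$ is *compact* if $[P,-]$ preserves coproducts in the triangulated category $\operatorname{Ho}\mathcal C$. A full triangulated subcategory is *localizing* if it is closed under coproducts. A set $\mathcal P$ *generates* if no proper localizing subcategory contains it. As in [SS], we replace the objects of $\mathcal P$ by cofibrant ones.

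We recall the endomorphism category of [SS, Definition 3.7.5]. Let $Sp(\mathcal C)$ be the category of symmetric spectra in $\mathcal C$. An object is a sequence of $\Sigma_m$-objects $X_m$ with associative, unital, equivariant maps $S^k\wedge X_m\to X_{k+m}$. An example is $\Sigma^\infty P=\{S^m\wedge P\}$. This category is enriched in symmetric spectra of simplicial sets, with
$$\operatorname{Hom}(X,Y)_m=\operatorname{map}(X,\operatorname{sh}_mY),\qquad (\operatorname{sh}_mY)_k=Y_{m+k}.$$
It has a *level* model structure, whose weak equivalences and fibrations are defined levelwise (Lemma 1 below). For $P\in\mathcal P$, choose a trivial cofibration $\Sigma^\infty P\to G_P$ to a fibrant object of this structure. The spectral category $\mathcal E(\mathcal P)$ has object set $\mathcal P$ and morphism spectra
$$\mathcal E(\mathcal P)(P,Q)=\operatorname{Hom}(G_P,G_Q).$$

**Theorem.** *Let $\mathcal C$ be a simplicial, cofibrantly generated, stable model category, and let $\mathcal P$ be a set of compact cofibrant objects. There is a simplicial Quillen adjunction*
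$$L:\ \text{mod-}\mathcal E(\mathcal P)\ \rightleftarrows\ \mathcal C\ :U$$
*whose left derived functor is an equivalence onto the localizing subcategory generated by $\mathcal P$. In particular, if $\mathcal P$ generates, then $(L,U)$ is a Quillen equivalence.*

This contains the classification theorem [SS, Theorem 3.3.3] and its one-generator case [SS, Theorem 3.1.1]. Those results also assume that $\mathcal C$ is proper, and they give a chain of equivalences.

### Previous proofs

The proof of Schwede and Shipley passes through the left Quillen functors
$$\mathcal C\longrightarrow Sp(\mathcal C)^{\mathrm{stable}}\longleftarrow \text{mod-}\mathcal E(\mathcal P).$$
They define stable equivalences in $Sp(\mathcal C)$, construct generating trivial cofibrations, verify the model axioms and the spectral pushout-product axiom, and compare the result with $\mathcal C$ [SS, §3.8]. This is where properness enters. They then prove a Morita theorem for spectrally enriched model categories [SS, §3.9].

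This is the simplest proof I know of in the literature that covers the full statement. Other treatments have different hypotheses or conclusions.

- Hovey [Ho2] obtains the stable structure from Hirschhorn's localization theorem when $\mathcal C$ is left proper and cellular. Under other hypotheses, localizations exist as semi-model structures without left properness [BW, Ca].
- Dugger [D2] constructs spectral enrichments of combinatorial stable model categories, which need not be proper or simplicial. He combines his presentation theorem with Hovey's stabilization.
- Guillou and May [GM] generalize the Morita step. They take the enrichment as given.
- Lurie [Lu, Theorem 7.1.2.1] proves the one-generator analogue for presentable stable $\infty$-categories, using the theory of algebras and modules in $\infty$-categories. Deducing a Quillen equivalence with strict modules requires rectification theorems as well.

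### What is new

The new ingredient is the construction of $(L,U)$ in Section 3. It uses no stable equivalences in $Sp(\mathcal C)$, no localization theorem, and no spectral model category replacing $\mathcal C$. Its only homotopical constructions are two cofibrant replacements of diagrams.

The idea comes from the formula
$$d\otimes_RG\cong\operatorname{Hom}_R(d^\vee,G),\qquad d^\vee=\operatorname{Hom}_R(d,R),$$
for a finitely generated free module $d$ over a ring $R$. We want $L$ to send a desuspended free module $d$ to "$d\wedge_{\mathcal E}G$". That object lies in $Sp(\mathcal C)$ and need not be an $\Omega$-spectrum, so bringing it back to $\mathcal C$ calls for a stable fibrant replacement. The right side of the formula is a limit construction. Once $d^\vee$ is made cofibrant, it is already an $\Omega$-spectrum, and we can take its level zero.

The other ingredients are known. Viewing module spectra as diagrams of spaces is the approach of [MMSS]. Building a right Quillen functor by mapping out of desuspensions, and checking it with Dugger's criterion, follows [SS′] and [Le], which treat sequential spectra without a ring action. The concluding argument in Section 4 is the usual one, as in [Ke] and [SS].

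## 2. Background

Model categories are complete and cocomplete. "Simplicial" means enriched in pointed simplicial sets. We write $\Sigma=S^1\wedge-$ and $\Omega=(-)^{S^1}$. A pointed simplicial model category is stable exactly when $(\Sigma,\Omega)$ is a Quillen equivalence, that is:

> **(St)** For $X$ cofibrant and $Y$ fibrant, a map $\Sigma X\to Y$ is a weak equivalence if and only if its adjoint $X\to\Omega Y$ is.

We freely use Quillen's axiom SM7, Ken Brown's lemma, and the exactness of derived Quillen functors between stable model categories [Ho1, §§6.4, 7.1]. We also use the following standard results.

**Transfer** [Hi, Theorem 11.3.2]. Suppose given a right adjoint from a bicomplete category to a cofibrantly generated model category. Let $I$ and $J$ be the images of the generating cofibrations and generating trivial cofibrations under the left adjoint. Suppose that $I$ and $J$ permit the small object argument, and that the right adjoint sends relative $J$-cell complexes to weak equivalences. Then the right adjoint creates the weak equivalences and fibrations of a model structure generated by $I$ and $J$.

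**Dugger's criterion** [D1, Corollary A.2]. An adjunction of model categories is Quillen if its right adjoint preserves trivial fibrations and preserves fibrations between fibrant objects.

**Symmetric spectra of simplicial sets** [HSS]. These form a cofibrantly generated, simplicial, stable, monoidal model category satisfying the monoid axiom. The sphere spectrum $S$ is compact. The fibrant objects are the $\Omega$-spectra, which are levelwise Kan by definition. Level equivalences are weak equivalences, and the trivial fibrations are the level trivial fibrations. Between $\Omega$-spectra, the weak equivalences and fibrations are the levelwise ones. Since cofibrant replacements are level equivalences, $\Sigma$ and wedges preserve all weak equivalences.

### Modules

Let $\mathcal E$ be a small spectral category. Write $\text{mod-}\mathcal E$ for right modules and $\mathcal E\text{-mod}=\text{mod-}\mathcal E^{op}$ for left modules. The free right and left modules are
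$$F_P=\mathcal E(-,P),\qquad F^P=\mathcal E(P,-).$$

The model structure in the Theorem has objectwise weak equivalences and fibrations. It exists by transfer from families of spectra: all modules are small, and the monoid axiom gives the condition on cell complexes. It is simplicial and stable because tensors and cotensors are objectwise. The descriptions above of fibrant objects, trivial fibrations and maps between fibrant objects apply objectwise to modules.

Let $S^{-n}$ be the free symmetric spectrum on $S^0$ in level $n\geq0$, and put $F_{P,n}=S^{-n}\wedge F_P$. Then
$$\operatorname{map}(F_{P,n},M)=M(P)_n,\qquad F_{P,0}=F_P.$$
The maps $\partial\Delta^k_+\wedge F_{P,n}\to\Delta^k_+\wedge F_{P,n}$ are generating cofibrations. The structure map $M(P)_n\to\Omega M(P)_{n+1}$ is represented by
$$\lambda:\Sigma F_{P,n+1}\longrightarrow F_{P,n}.$$
This is a weak equivalence, being the image of the weak equivalence of cofibrant spectra $\Sigma S^{-n-1}\to S^{-n}$ under the left Quillen functor $-\wedge F_P$.

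Let $\mathcal D\subset\text{mod-}\mathcal E$ be the full simplicial subcategory on the $F_{P,n}$. For a simplicial functor $Y$ on $\mathcal D$, write $Y_{P,n}=Y(F_{P,n})$. We may regard $\lambda$ as a map $S^1\to\mathcal D(F_{P,n+1},F_{P,n})$. It therefore induces maps, natural in $Y$,
$$Y_{P,n+1}\to\Omega Y_{P,n}\quad(Y\text{ covariant}),\qquad Y_{P,n}\to\Omega Y_{P,n+1}\quad(Y\text{ contravariant}).$$

### Two formal lemmas

**Lemma 1.** *Let $\mathcal M$ be a cofibrantly generated pointed simplicial model category and $\mathcal J$ a small simplicial category. The simplicial functors $\mathcal J\to\mathcal M$ form a simplicial model category with objectwise weak equivalences and fibrations. Its cofibrant objects are objectwise cofibrant. In particular, every diagram receives an objectwise trivial fibration from an objectwise cofibrant diagram.*

*Proof.* Apply transfer to the forgetful functor to $\prod_{j\in\mathcal J}\mathcal M$. The proposed generators are $\mathcal J(j,-)\wedge i$, where $i$ is a generating (trivial) cofibration of $\mathcal M$. By SM7 these are objectwise (trivial) cofibrations, and hence so are their relative cell complexes. This gives the acyclicity condition and the claim about cofibrant objects. It also gives smallness, because the domain of $i$ is small relative to all (trivial) cofibrations [Ho1, Proposition 2.1.16]. SM7 holds because cotensors are objectwise. ∎

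The level structure on $Sp(\mathcal C)$ is the case where $\mathcal J$ has objects $0,1,2,\dots$, with $\mathcal J(m,n)=(\Sigma_n)_+\wedge_{\Sigma_{n-m}}S^{n-m}$ for $n\geq m$ and $\mathcal J(m,n)=*$ otherwise.

**Lemma 2.** *Let $\mathcal E$ be a small spectral category.*

*(a) The functor $M\mapsto\operatorname{map}(-,M)|_{\mathcal D}$ is a simplicial equivalence from $\text{mod-}\mathcal E$ to the category of simplicial functors from $\mathcal D^{op}$ to pointed simplicial sets.*

*(b) Let $\mathcal M$ be any pointed simplicial model category. Let $U:\mathcal M\to\text{mod-}\mathcal E$ be a simplicial functor that preserves fibrant objects. Suppose that each simplicial functor $X\mapsto(UX)(P)_n$ is represented by a cofibrant object $A_{P,n}$. Then $U$ is the right adjoint of a simplicial Quillen adjunction $(L,U)$, with $LF_{P,n}=A_{P,n}$.*

*Proof.* (a) The value at $F_{P,n}$ is $M(P)_n$. So the functor preserves colimits and tensors and reflects isomorphisms. It has the simplicial left adjoint $W\mapsto\int^{d}W(d)\wedge d$. The unit is an isomorphism on representables because $\mathcal D$ is full. Every presheaf is a colimit of tensors of representables, so the unit is always an isomorphism. The triangle identity and reflection of isomorphisms show that the counit is one too.

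(b) By the Yoneda lemma, the $A_{P,n}$ form a simplicial functor $A:\mathcal D\to\mathcal M$, and $UX$ corresponds under (a) to $\operatorname{map}(A(-),X)$. The left adjoint is $LW=\int^dW(d)\wedge A(d)$. By SM7, $U$ sends (trivial) fibrations to level (trivial) fibrations. Since it preserves fibrant objects, it preserves fibrations between fibrant objects. Apply Dugger's criterion. ∎

In (b), the adjoint of a map $u:A_{P,0}\to X$ is the module map $F_P\to UX$ that sends the identity vertex $1_P$ to $u$.

## 3. The construction

Now let $\mathcal C$ and $\mathcal P$ be as in the Theorem, and put $\mathcal E=\mathcal E(\mathcal P)$. Compactness is not used in this section.

**Proposition 3.** *There is a simplicial Quillen adjunction $L:\text{mod-}\mathcal E\rightleftarrows\mathcal C:U$ such that, for every $P\in\mathcal P$, the object $LF_P$ is weakly equivalent to $P$ and the derived unit at $F_P$ is an isomorphism.*

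### Step 1. Duality between $\mathcal C$ and left modules

The levels $G_{P,m}$ of $G_P$ are fibrant, and they are cofibrant by Lemma 1. Comparison with $\Sigma^\infty P$ shows that the structure maps $\Sigma G_{P,m}\to G_{P,m+1}$ are weak equivalences. By (St), so are their adjoints $G_{P,m}\to\Omega G_{P,m+1}$.

For $X\in\mathcal C$, composition defines a left $\mathcal E$-module $HX$ with
$$(HX)(Q)=\operatorname{Hom}(\Sigma^\infty X,G_Q),\qquad (HX)(Q)_m=\operatorname{map}(X,G_{Q,m}).$$
By the previous paragraph, $HX$ is fibrant when $X$ is cofibrant. Thus Lemma 2(b) applies to $H:\mathcal C^{op}\to\text{mod-}\mathcal E^{op}$. It gives a simplicial left Quillen functor $K:\mathcal E\text{-mod}\to\mathcal C^{op}$ with
$$\operatorname{map}_{\mathcal C}(X,KN)\cong\operatorname{map}(N,HX),\qquad KF^P=G_{P,0}.\tag{1}$$
We view $K$ as a contravariant functor to $\mathcal C$. It sends cofibrant modules to fibrant objects, preserves weak equivalences between cofibrant modules, and satisfies $K\Sigma\cong\Omega K$.

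The definition of $\mathcal E$ gives the following property.

> **(∗)** If $u:X\to G_{P,0}$ is a weak equivalence and $X$ is cofibrant, then its adjoint $F^P\to HX$ is a level equivalence.

Indeed, $u$ extends to a level equivalence $\Sigma^\infty X\to G_P$ between cofibrant objects of $Sp(\mathcal C)$. At the object $Q$ and level $m$, the map $F^P\to HX$ is obtained from this one by applying $\operatorname{map}(-,\operatorname{sh}_mG_Q)$. Since $\operatorname{sh}_mG_Q$ is level fibrant, the result is a weak equivalence of Kan complexes.

Taking $X=P$ shows that every $\mathcal E(P,Q)$ is an $\Omega$-spectrum.

### Step 2. Dualize twice

The dual of $d\in\mathcal D$ is the left module $d^\vee$ given by the spectra of module maps
$$d^\vee(Q)=\operatorname{Hom}_{\mathcal E}(d,F_Q).$$
This defines a simplicial functor $\mathcal D^{op}\to\mathcal E\text{-mod}$. By the definition and the Yoneda lemma,
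$$d^\vee(Q)_0=\operatorname{map}(d,F_Q),\qquad F_{P,n}^\vee(Q)=\operatorname{Hom}(S^{-n},\mathcal E(P,Q)),\qquad F_P^\vee=F^P.\tag{2}$$
Since $\mathcal E(P,Q)$ is a fibrant spectrum, each $d^\vee$ is fibrant and $\lambda$ induces weak equivalences $F_{P,n}^\vee\to\Omega F_{P,n+1}^\vee$.

Use Lemma 1 twice to choose objectwise cofibrant diagrams $B$ and $A$ with objectwise trivial fibrations
$$\begin{aligned}
b&:B\longrightarrow(-)^\vee&&\text{of simplicial functors }\mathcal D^{op}\to\mathcal E\text{-mod},\\
a&:A\longrightarrow KB&&\text{of simplicial functors }\mathcal D\to\mathcal C.
\end{aligned}$$
All values of $B$ and $A$ are then both cofibrant and fibrant. Using Lemma 2(a), define
$$U:\mathcal C\to\text{mod-}\mathcal E,\qquad UX=\operatorname{map}(A(-),X).$$

Each of the following maps induced by $\lambda$ is a weak equivalence:
$$\begin{aligned}
B_{P,n}&\to\Omega B_{P,n+1}&&\text{by comparison along }b,\\
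\Sigma B_{P,n}&\to B_{P,n+1}&&\text{by (St) for left modules},\\
KB_{P,n+1}&\to\Omega KB_{P,n}&&\text{by applying }K,\\
A_{P,n+1}&\to\Omega A_{P,n}&&\text{by comparison along }a,\\
\Sigma A_{P,n+1}&\to A_{P,n}&&\text{by (St) for }\mathcal C.
\end{aligned}\tag{3}$$
Applying $\operatorname{map}(-,X)$ to the last map gives the structure map $(UX)(P)_n\to\Omega(UX)(P)_{n+1}$. Hence $UX$ is fibrant whenever $X$ is. Lemma 2(b) now gives a simplicial Quillen adjunction $(L,U)$ with $LF_P=A_{P,0}$.

### Step 3. The unit on free modules

Let $\varphi:B\to HA$ be the simplicial natural transformation adjoint to $a$ under (1). We first show that all its components are level equivalences.

The map $b:B_{P,0}\to F^P$ is a level trivial fibration. So we can choose a vertex
$$e_P\in B_{P,0}(P)_0\quad\text{with}\quad b(e_P)=1_P.$$
The left module map $s:F^P\to B_{P,0}$ sending $1_P$ to $e_P$ is a section of $b$. It is therefore a weak equivalence between cofibrant modules. It follows that
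$$u_P:\ A_{P,0}\xrightarrow{\ a\ }KB_{P,0}\xrightarrow{\ Ks\ }KF^P=G_{P,0}$$
is a weak equivalence. Its adjoint under (1) is $\varphi_{P,0}\circ s$, which means that
$$\varphi(e_P)=u_P.\tag{4}$$
By (∗), $\varphi_{P,0}\circ s$ is a weak equivalence, and hence so is $\varphi_{P,0}$.

Next consider the naturality square
$$\begin{array}{ccc}
B_{P,n}&\xrightarrow{\ \varphi_{P,n}\ }&HA_{P,n}\\
\downarrow&&\downarrow\\
\Omega B_{P,n+1}&\xrightarrow{\ \Omega\varphi_{P,n+1}\ }&\Omega HA_{P,n+1}.
\end{array}$$
The left map is the first map in (3), and the right map is $H$ applied to the last. Both are weak equivalences. By stability, $\Omega$ reflects weak equivalences between fibrant modules. Induction on $n$ shows that every $\varphi_{P,n}$ is a weak equivalence. Its source and target are fibrant, so it is a level equivalence.

Now fix $Q\in\mathcal P$, and evaluate
$$d^\vee\xleftarrow{\ b\ }B(d)\xrightarrow{\ \varphi\ }HA(d)$$
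at the object $Q$ and level $0$. By (2), we obtain weak equivalences
$$\operatorname{map}(d,F_Q)\longleftarrow B(d)(Q)_0\longrightarrow\operatorname{map}(A(d),G_{Q,0}),$$
simplicially natural in $d\in\mathcal D$. By Lemma 2(a), these are level equivalences of *right* modules
$$F_Q\xleftarrow{\ b\ }W\xrightarrow{\ \varphi\ }UG_{Q,0},\qquad W=B(-)(Q)_0.$$

The vertex $e_Q$ lies in $W(Q)_0=B_{Q,0}(Q)_0$, so it defines a right module map $t:F_Q\to W$. Since $b(e_Q)=1_Q$, this map is a section of $b$. Thus $t$ is a level equivalence, and so is
$$\varphi t:F_Q\longrightarrow UG_{Q,0}.$$
By (4), $\varphi t$ sends $1_Q$ to $u_Q$. It is therefore adjoint to $u_Q:LF_Q\to G_{Q,0}$, which is a weak equivalence to a fibrant object. So $\varphi t$ represents the derived unit at $F_Q$. Since $G_{Q,0}\simeq Q$, Proposition 3 follows. ∎

## 4. Proof of the Theorem

**The free modules are compact.** We have $[F_P,M]\cong[S,M(P)]$. Evaluation at $P$ preserves wedges and weak equivalences, and $S$ is compact.

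**The free modules generate.** By the small object argument, every module is weakly equivalent to the colimit of a sequence of cofibrations $*=M_0\to M_1\to\cdots$ whose cofibers are wedges of modules $(\Delta^k_+/\partial\Delta^k_+)\wedge F_{P,n}$. Because $\lambda$ is a weak equivalence, such a summand is isomorphic to $\Sigma^{k-n}F_P$ in the homotopy category. Hence every $M_i$ lies in the localizing subcategory generated by the $F_P$. So does the colimit, which is equivalent to the mapping telescope, the cone of a self-map of $\bigvee_iM_i$.

**The derived functor is fully faithful.** Let $\mathbf L$ be the left derived functor of the adjunction in Proposition 3. It is exact and preserves coproducts. Consider the map of graded groups
$$\mathbf L:[M,N]_*\longrightarrow[\mathbf LM,\mathbf LN]_*.\tag{5}$$
It is bijective for $M=F_P$ and $N=F_Q$, because the derived unit at $F_Q$ is an isomorphism.

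Fix $M=F_P$. Both $F_P$ and $\mathbf LF_P\cong P$ are compact. With the five lemma, this shows that the modules $N$ for which (5) is bijective form a localizing subcategory. It contains the free modules, so it contains every $N$.

Now fix any $N$. The modules $M$ for which (5) is bijective form a localizing subcategory, and we have just shown that it contains the free modules. So (5) is always bijective.

**The essential image.** Since $\mathbf L$ is full, exact and preserves coproducts, its essential image is a localizing subcategory. It contains $\mathcal P$. Conversely, the $F_P$ generate and $\mathbf LF_P\cong P$, so the image lies in the localizing subcategory generated by $\mathcal P$. The two subcategories are therefore equal.

If $\mathcal P$ generates, then $\mathbf L$ is an equivalence of homotopy categories, and $(L,U)$ is a simplicial Quillen equivalence. ∎

## References

[BW] M. Batanin and D. White, *Left Bousfield localization without left properness*, arXiv:2001.03764.

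[Ca] V. Carmona, *When Bousfield localizations and homotopy idempotent functors meet again*, arXiv:2203.15849.

[D1] D. Dugger, *Replacing model categories with simplicial ones*, Trans. Amer. Math. Soc. 353 (2001), 5003–5027.

[D2] D. Dugger, *Spectral enrichments of model categories*, Homology Homotopy Appl. 8 (2006), 1–30.

[GM] B. Guillou and J. P. May, *Enriched model categories and presheaf categories*, arXiv:1110.3567.

[Hi] P. Hirschhorn, *Model Categories and Their Localizations*, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

[Ho1] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

[Ho2] M. Hovey, *Spectra and symmetric spectra in general model categories*, J. Pure Appl. Algebra 165 (2001), 63–127.

[HSS] M. Hovey, B. Shipley and J. Smith, *Symmetric spectra*, J. Amer. Math. Soc. 13 (2000), 149–208.

[Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. (4) 27 (1994), 63–102.

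[Le] F. Lenhardt, *Stable frames in model categories*, arXiv:1002.2837.

[Lu] J. Lurie, *Higher Algebra*, 2017.

[MMSS] M. Mandell, J. P. May, S. Schwede and B. Shipley, *Model categories of diagram spectra*, Proc. London Math. Soc. (3) 82 (2001), 441–512.

[SS] S. Schwede and B. Shipley, *Classification of stable model categories*, arXiv:math/0108143. Published as *Stable model categories are categories of modules*, Topology 42 (2003), 103–153.

[SS′] S. Schwede and B. Shipley, *A uniqueness theorem for stable homotopy theory*, Math. Z. 239 (2002), 803–828.
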